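\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\jy}{\langle y\rangle}
\numberwithin{equation}{section}

\title[Self-similar blowup for the shadow Gierer--Meinhardt system]{Self-similar blowup for the shadow Gierer--Meinhardt system with supercritical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlocal equation $\partial_tu=\Delta u-u+u^p/(|\Omega|^{-1}\int_\Omega u^r)^\gamma$. Blowup profiles have been constructed for $r<N(p-1)/2$ and for $r=N(p-1)/2$. We treat the remaining regime $r>N(p-1)/2$, where the mechanism is different. The blowup is self-similar, the profile is not constant, and the rate is $(T-t)^{-\lambda}$ with $\lambda=(1-\gamma N/2)/(p-1-\gamma r)$. We construct such solutions for every Sobolev subcritical $p$ and every $\gamma$ compatible with blowup, and we show that no solution blows up more slowly. In dimensions $N\le3$ with $r\le(p+3)/2$, we prove that they are stable, with no smallness assumption on $\gamma$. Finally, for several ranges of parameters, including the classical exponent $r=2$, we prove that every nonconstant radially decreasing blowup solution is comparable to $(T-t+|x|^2)^{-\lambda}$.
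\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem
\begin{equation}\label{eq}
\left\{\begin{array}{ll}
\partial_tu=\Delta u-u+\theta(t)u^p&\text{in }\Omega\times(0,T),\\
\partial_\nu u=0&\text{on }\partial\Omega\times(0,T),\\
u(0)=u_0,&
\end{array}\right.
\qquad \theta(t)=\Big(\frac1{|\Omega|}\int_\Omega u^r\,dx\Big)^{-\gamma},
\end{equation}
where $\Omega\subset\R^N$ is a smooth bounded domain, $p>1$, $r,\gamma>0$, and $u_0\in C(\bar\Omega)$ is positive. It is the limit of the Gierer--Meinhardt system \cite{GM} in which the inhibitor diffuses and reacts infinitely fast. Criteria for global existence and for blowup in shadow systems are given in \cite{LN,LY,KS}. Since $u\ge e^{-t}\min u_0$, a solution can only cease to exist by becoming unbounded. We write
\[
P=p-1,\qquad m=\frac rP,\qquad p_S=\frac{N+2}{(N-2)_+}\in(1,\infty].
\]

For the local equation $\partial_tu=\Delta u+u^p$ with $p\le p_S$, Giga and Kohn \cite{GK} showed that all bounded self-similar profiles are constant. The solutions built by Bricmont and Kupiainen \cite{BK} and by Merle and Zaag \cite{MZ} are accordingly flat on the parabolic scale $\sqrt{T-t}$. They grow like $(T-t)^{-1/P}$, and their shape appears on the larger scale $\sqrt{(T-t)|\ln(T-t)|}$.

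For \eqref{eq}, the effect of $\theta$ depends on the position of $m$ relative to $N/2$. When $m<N/2$, Duong, Kavallaris and Zaag \cite{DKZ} constructed solutions for which $\theta$ has a positive limit and the flat profile is unchanged. When $m=N/2$, $p\ge3$ and $\gamma$ is small, Duong, Ghoul, Kavallaris and Zaag \cite{DGKZ} constructed solutions for which $\theta$ decays like a power of $|\ln(T-t)|$. The profile is again flat, and the rate acquires a logarithmic factor. To our knowledge, neither the rate nor the shape of a localized singularity was known in the third, \emph{supercritical}, regime. Throughout the paper we assume
\begin{equation}\label{super}
m>\frac N2,\qquad 0<\gamma m<1 .
\end{equation}
The second condition loses nothing, since there is no blowup if $m>N/2$ and $\gamma m\ge1$ (Remark \ref{noblowup}). Set
\begin{equation}\label{exponents}
\beta=\frac{\gamma(m-N/2)}{1-\gamma m}>0,\qquad \lambda=\frac{1+\beta}{P}=\frac{1-\gamma N/2}{p-1-\gamma r}.
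\end{equation}
By a \emph{profile} we mean a positive, radial, strictly decreasing solution of
\begin{equation}\label{profile}
\Delta W-\tfrac12y\cdot\nabla W-\lambda W+W^p=0\quad\text{in }\R^N .
\end{equation}
Our first result is the following.

\begin{theorem}[Self-similar blowup]\label{thm1}
Assume \eqref{super}. Suppose that $p<p_S$, or that $\gamma<\gamma_0(N,p,r)$. Then profiles exist, and each profile satisfies $W(y)\sim c_W|y|^{-2\lambda}$ at infinity with $c_W>0$. For each profile $W$ and each $a\in\Omega$, there are $\eta>0$ and smooth initial data $u_0>0$ such that the solution of \eqref{eq} blows up at a finite time $T$, only at $a$, with the following asymptotics.
\begin{itemize}
\item[(i)] \textbf{The nonlocal term.} As $t\to T$,
\[
\theta(t)=\theta_\infty(T-t)^\beta\big(1+O((T-t)^\eta)\big),\qquad \theta_\infty=\Big(\frac{|\Omega|}{\int_{\R^N}W^r}\Big)^{\frac{\gamma}{1-\gamma m}}.
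\]
\item[(ii)] \textbf{The self-similar profile.} For $0\le t<T$,
\[
\Big\|\theta_\infty^{1/P}(T-t)^\lambda u(\cdot,t)-W\Big(\frac{\cdot-a}{\sqrt{T-t}}\Big)\Big\|_{L^\infty(\Omega)}\le C(T-t)^\eta .
\]
\item[(iii)] \textbf{The final profile.} $u(\cdot,t)$ converges to a function $u^*$, locally uniformly in $\bar\Omega\setminus\{a\}$, and
\[
u^*(x)\sim\theta_\infty^{-1/P}c_W|x-a|^{-2\lambda}\quad\text{as }x\to a .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Stability]\label{thm2}
Assume \eqref{super}, $N\le3$ and $(N-2)p\le N$. Suppose that $r\le(p+3)/2$, or that $\gamma<\gamma_0(N,p,r)$. Then the solutions constructed in Theorem \ref{thm1} are stable. That is, all initial data close enough to $u_0$ in $C(\bar\Omega)$ give solutions that satisfy (i)--(iii) with the same $W$, and with a blowup time and a blowup point arbitrarily close to $T$ and $a$.
\end{theorem}

When $N\le3$ and $r\le(p+3)/2$, the condition $(N-2)p\le N$ follows from \eqref{super}. The next two results show that the exponent $\lambda$ is forced by the equation.

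\begin{theorem}[Arbitrary blowup solutions]\label{thm3}
Assume \eqref{super}, and let $u$ be any solution of \eqref{eq} that blows up at a finite time $T$.
\begin{itemize}
\item[(i)] There is $c>0$ such that $\|u(t)\|_{L^\infty}\ge c(T-t)^{-\lambda}$ for $t$ close to $T$.
\item[(ii)] If $r=2$, or if $p<p_S$ and $\gamma<\gamma_0(N,p,r,\Omega)$, then
\begin{equation}\label{typeI}
\sup_{0\le t<T}\,(T-t)\,\theta(t)\|u(t)\|_{L^\infty}^{p-1}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{theorem}[Universality]\label{thm4}
Assume \eqref{super}. Let $\Omega$ be a ball centered at $0$, let $u_0$ be radial, nonincreasing and nonconstant, and suppose that $u$ blows up at a finite time $T$. Assume one of the following:
\[
\text{(a) }r=2;\qquad\text{(b) }p<1+\tfrac2N;\qquad\text{(c) }p<p_S\text{ and }\gamma<\gamma_0(N,p,r,\Omega);\qquad\text{(d) \eqref{typeI} holds.}
\]
Then there is $C>0$ such that, on $\bar\Omega\times[0,T)$,
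\[
\frac1C\le\frac{\theta(t)}{(T-t)^\beta}\le C,\qquad \frac1C\le(T-t+|x|^2)^\lambda\,u(x,t)\le C .
\]
\end{theorem}

\begin{remark}[The classical exponents]
If $p=r=2$ and $N\le3$, all four theorems hold for every $\gamma\in(0,\frac12)$, which is the whole range in which blowup is possible. The exponent is then $\lambda=(2-\gamma N)/(2-4\gamma)$.
\end{remark}

\begin{remark}[Novelty]
We have $1/P<\lambda<1/(p-1-\gamma r)$. By Theorem \ref{thm3}, the rates found in \cite{DKZ,DGKZ} therefore never occur under \eqref{super}. The solutions of Theorem \ref{thm1} also grow more slowly than spatially constant blowup solutions, whose exponent is $1/(p-1-\gamma r)$. Their profile is not explicit and, for large $\beta$, is not close to a constant, so Theorem \ref{thm2} cannot be obtained by perturbing the local equation. Its proof turns the nonlocal eigenvalue problem into a scalar renewal equation with a nonnegative kernel, whose mass is less than one precisely because $m>N/2$. Theorem \ref{thm4} rests on a gradient estimate that does not involve $\theta$ at all. This replaces the comparison principle, which \eqref{eq} lacks.
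\end{remark}

\begin{remark}[Related work and methods]
Decreasing solutions of \eqref{profile} with $\lambda>1/P$ and $p<p_S$ go back to Giga \cite{G}; we include a short existence proof. Nonconstant profiles created by a local damping term appear in \cite{STW,GKS}. The stability of nonconstant profiles for local heat equations is studied in \cite{CRS,GKS}, and our use of compact perturbations is close to that of \cite{GKS}. The topological argument and the choice of parameters in the stability proof are those of \cite{BK,MZ}. Nonlocal eigenvalue problems for stationary spikes were studied by Wei \cite{W}, and testing against the generators of scaling is familiar from Kwong's work \cite{K}. Lemma \ref{grad} is in the spirit of Friedman and McLeod \cite{FM} and Souplet \cite{S}. The proof of Theorem \ref{thm3}(ii) combines a concavity argument of Levine's type \cite{L}, the rescaling method of \cite{PQS}, and Quittner's Liouville theorem \cite{Q}.
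\end{remark}

\begin{remark}[What remains open]
We do not prove stability outside the range of Theorem \ref{thm2}, nor \eqref{typeI} for all parameters. Theorem \ref{thm4} gives two-sided bounds, and not convergence to a profile.
\end{remark}

\noindent\textbf{Organization.} Section \ref{s:formal} derives the exponents formally, and Section \ref{s:form} sets up the problem. Section \ref{s:exist} proves Theorems \ref{thm1} and \ref{thm2} from three propositions, which are established in Sections \ref{s:red}, \ref{s:prof} and \ref{s:spec}. Sections \ref{s:all} and \ref{s:rad} prove Theorems \ref{thm3} and \ref{thm4}. Two parabolic estimates are collected in the appendix. We write $f\asymp g$ if $f/g$ lies between two positive constants, and $\jy=(1+|y|^2)^{1/2}$.

\section{Formal approach}\label{s:formal}

Suppose that $\theta\approx\theta_\infty(T-t)^\beta$ for some $\beta>0$. The reaction term then produces the growth $(T-t)^{-\lambda}$, with $\lambda=(1+\beta)/P$. We introduce
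\begin{equation}\label{sim}
y=\frac{x-a}{\sqrt{T-t}},\quad s=-\ln(T-t),\quad w=\theta_\infty^{1/P}(T-t)^\lambda u,\quad \Theta=\frac{\theta}{\theta_\infty(T-t)^\beta}.
\end{equation}
On $\Omega_s=e^{s/2}(\Omega-a)$, equation \eqref{eq} becomes
\begin{equation}\label{weq}
\partial_sw=\Delta w-\tfrac12y\cdot\nabla w-\lambda w+\Theta w^p-e^{-s}w .
\end{equation}
For $\Theta=1$, the linearization at the constant $\lambda^{1/P}$ is $\Delta-\frac12y\cdot\nabla+1+\beta$. The quadratic Hermite polynomials are neutral modes in \cite{BK,MZ,DKZ,DGKZ}, but here they have the eigenvalue $\beta>0$. A peak should therefore leave the flat state and approach a nonconstant solution $W$ of \eqref{profile}.

In that case $\int_\Omega u^r\asymp(T-t)^{N/2-\lambda r}$, and the definition of $\theta$ forces
\begin{equation}\label{match}
\beta=\gamma\,(\lambda r-N/2).
\end{equation}
This is \eqref{exponents}. With these exponents, and with $\theta_\infty$ as in Theorem \ref{thm1}, we have the exact identity
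\begin{equation}\label{Theta}
\Theta(s)=\Big(\int_{\Omega_s}w^r\Big/\int_{\R^N}W^r\Big)^{-\gamma}.
\end{equation}

\section{Formulation of the problem}\label{s:form}

\subsection{The profile}
The following result is proved in Section \ref{s:prof}.

\begin{proposition}\label{p:prof}
Profiles exist if $p<p_S$, and also for any $p>1$ if $\beta$ is small enough. Every profile satisfies $W\sim c_W|y|^{-2\lambda}$ with $c_W>0$, and $|\nabla^jW|\le C\jy^{-j}W$ for $j=1,2$.
\end{proposition}

Note that $\beta\to0$ as $\gamma\to0$, and that $W^r$ is integrable by \eqref{match}. We fix a profile $W$ and set
\[
\Lambda W=\lambda W+\tfrac12y\cdot\nabla W,\qquad \Gamma W=\tfrac1PW+\tfrac12y\cdot\nabla W .
\]

\subsection{The linearized operator}
Fix $\delta$ with
\begin{equation}\label{delta}
0<\delta<\min\Big\{1,\ \frac\beta P,\ \frac{\beta}{\gamma\max(r,2)}\Big\}.
\end{equation}
Let $\cX$ be the space of continuous functions $f$ on $\R^N$ such that $\jy^{2\lambda-2\delta}f\to0$ at infinity, with the norm $\|f\|=\sup\jy^{2\lambda-2\delta}|f|$. Define
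\[
\cL_0=\Delta-\tfrac12y\cdot\nabla-\lambda,\qquad \cL=\cL_0+pW^P,\qquad \cH f=\cL f-\gamma r\,\ell(f)W^p,\qquad \ell(f)=\frac{\int W^{r-1}f}{\int W^r}.
\]
By \eqref{match} and \eqref{delta}, $\ell$ is bounded on $\cX$. The operator $\cH$ is the linearization of \eqref{weq}--\eqref{Theta} at $W$. The operator $\cL$ is self-adjoint with compact resolvent in $L^2_\rho$, where $\rho=e^{-|y|^2/4}$, but $\ell$ is not bounded on that space.

Differentiating \eqref{profile} and integrating by parts, we find
\begin{gather}
\cL W=PW^p,\qquad \cL\Gamma W=\Lambda W,\qquad \cL\Lambda W=\Lambda W+\beta W^p,\qquad \cL\partial_jW=\tfrac12\partial_jW,\label{ids}\\
\ell(\Lambda W)=\lambda-\frac N{2r}=\frac\beta{\gamma r},\qquad \ell(\Gamma W)=\frac1P-\frac N{2r}>0.\label{ells}
\end{gather}
In particular $\cH\Lambda W=\Lambda W$ and $\cH\partial_jW=\frac12\partial_jW$.

\begin{lemma}\label{l:semi}
The operators $\cL$ and $\cH$ generate $C_0$-semigroups on $\cX$. The generalized eigenfunctions of $\cH$ whose eigenvalues have nonnegative real part span a finite dimensional space $E$. The spectral projection $\Pi$ onto $E$ satisfies
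\[
\|e^{s\cH}(1-\Pi)\|\le Ce^{-2\eta s}\quad\text{for some }\eta\in(0,\delta/2).
\]
Moreover, if $f\in\cX$ and $e^{s\cL}f\to0$ in $L^2_\rho$, then $\|e^{s\cL}f\|$ decays exponentially.
\end{lemma}

\begin{proof}
We have $e^{s\cL_0}f(y)=e^{-\lambda s}\big(e^{(1-e^{-s})\Delta}f\big)(e^{-s/2}y)$. This is a $C_0$-semigroup on $\cX$, and
\[
|e^{s\cL_0}f|\le Ce^{-\lambda s}\langle e^{-s/2}y\rangle^{2\delta-2\lambda}\|f\|,\qquad\text{so}\qquad\|e^{s\cL_0}\|\le Ce^{-\delta s}.
\]
The operator $\cH-\cL_0$ is bounded. Since $W\to0$ at infinity, the Arzel\`a--Ascoli theorem shows that $(\cH-\cL_0)e^{s\cL_0}$ is compact for $s>0$. By Duhamel's formula, $e^{s\cH}-e^{s\cL_0}$ is compact. Hence $e^{s\cH}$ is quasi-compact: for large $s$, its distance to the compact operators is less than one.

The generator of a quasi-compact semigroup has finitely many spectral values in $\{\operatorname{Re}\mu\ge0\}$. They are poles of finite algebraic multiplicity, and the semigroup decays exponentially on the complementary spectral subspace \cite[Theorem V.3.7]{EN}. This proves the claims on $\cH$.

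The same decomposition applies to $\cL$. If $e^{s\cL}f\to0$ in $L^2_\rho$, then its finite dimensional component tends to zero, so this component vanishes.
\end{proof}

We use the real form of $E$, whose elements are smooth by elliptic regularity. We give $E$ a Euclidean norm $|\cdot|$ for which $(\cH v,v)\ge-\frac\eta2|v|^2$. The next result, proved in Section \ref{s:spec}, is the main step toward stability.

\begin{proposition}\label{p:spec}
Under the assumptions of Theorem \ref{thm2}, $E=\operatorname{span}\{\Lambda W,\partial_1W,\dots,\partial_NW\}$.
\end{proposition}

\subsection{Localization}
Fix $d>0$ with $\bar B(a,4d)\subset\Omega$. Take $\chi\in C_c^\infty(B(0,2d))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,d)$. In the variables \eqref{sim}, put
\[
\tilde w=\chi(x-a)\,w,\qquad q=\tilde w-W\in\cX,\qquad v(s)=e^{\eta s}\Pi q(s).
\]
Then $\partial_sq=\cH q+R$, where
\begin{align*}
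R&=\big[\Theta\tilde w^p-W^p-pW^Pq+\gamma r\,\ell(q)W^p\big]-e^{-s}\tilde w+\theta_\infty^{1/P}e^{-(\lambda+1)s}F,\\
F&=\theta(\chi-\chi^p)u^p-2\nabla\chi\cdot\nabla u-u\Delta\chi .
\end{align*}
The function $F$ is supported in $\{d\le|x-a|\le2d\}$.

\section{Existence and stability, assuming the technical results}\label{s:exist}

\subsection{The shrinking set}
The shrinking set is defined by $|v(s)|\le1$. It constrains only finitely many modes of $q$.

\begin{definition}
A triple $(u_0,T,a)$ is \emph{$K$-prepared} if $u_0\in C^1(\bar\Omega)$ is positive, $\bar B(a,4d)\subset\Omega$, and, with $s_0=-\ln T$,
\[
\|q(s_0)\|\le Ke^{-\eta s_0},\qquad u_0\le K(T+|x-a|^2)^{-\lambda},\qquad |\nabla u_0|\le K\ \text{ for }\tfrac d2\le|x-a|\le3d .
\]
\end{definition}

\begin{proposition}\label{p:red}
For each $K$ there are $C_K,T_K>0$ with the following property. Let $(u_0,T,a)$ be $K$-prepared with $T\le T_K$. Suppose that the solution exists and satisfies $|v|\le1$ for $s\in[s_0,s_1]$. Then, on this interval,
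\begin{equation}\label{trapped}
\|q\|+|\Theta-1|\le C_Ke^{-\eta s},\qquad u\le C_K(T-t+|x-a|^2)^{-\lambda}.
\end{equation}
If in addition $|v(s_1)|=1$, then $\frac d{ds}|v|^2>0$ at $s_1$.
\end{proposition}

This is proved in Section \ref{s:red}.

\begin{lemma}\label{l:top}
Let $G\ge4$. Let $(u_0^\sigma,T^\sigma,a^\sigma)$, for $\sigma\in E$ with $|\sigma|\le G$, be a continuous family of $K$-prepared triples such that $T^\sigma\le T_K$ and $|v^\sigma(s_0)-\sigma|\le G/2$. Then, for some $\sigma$, the solution exists on $[0,T^\sigma)$ and satisfies \eqref{trapped} and (i)--(iii) of Theorem \ref{thm1}.
\end{lemma}

\begin{proof}
By \eqref{trapped}, each solution can be continued as long as $|v|<1$. Suppose that for every $\sigma$ there is a first time $s^*(\sigma)\ge s_0$ at which $|v|\ge1$. The last assertion of Proposition \ref{p:red} and continuous dependence show that $s^*$ is continuous. Thus $\sigma\mapsto v^\sigma(s^*)/|v^\sigma(s^*)|$ maps the ball continuously into the unit sphere of $E$. On $\{|\sigma|=G\}$ we have $s^*=s_0$, and the map is homotopic to $\sigma/G$. This is impossible. So for some $\sigma$, \eqref{trapped} holds for all $s\ge s_0$.

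Assertions (i) and (ii) follow at once; outside $B(a,d)$, both terms in (ii) are $O((T-t)^\lambda)$. The bound on $u$ and parabolic regularity give single point blowup and the existence of $u^*$.

To find the behavior of $u^*$, let $u_\epsilon(x,t)=\theta_\infty^{1/P}\epsilon^{2\lambda}u(a+\epsilon x,T+\epsilon^2t)$. On $\{\frac12\le|x|\le2\}\times[-1,0)$, both $u_\epsilon$ and $(\partial_t-\Delta)u_\epsilon$ are bounded uniformly in $\epsilon$. Hence the $u_\epsilon$ are uniformly equicontinuous on $\{|x|=1\}\times[-\frac12,0)$. By (ii), they converge as $\epsilon\to0$ to $(-t)^{-\lambda}W(x/\sqrt{-t})$, which tends to $c_W$ as $t\to0$. Exchanging the two limits gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Choose $\chi_1\in C_c^\infty(\R^N)$, with values in $[0,1]$ and equal to $1$ on so large a ball that $|\Pi(\chi_1\sigma)-\sigma|\le1$ for all $\sigma\in E$ with $|\sigma|\le4$. Let
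\[
u_0^\sigma(x)=\theta_\infty^{-1/P}T^{-\lambda}\,\big(W+T^\eta\chi_1\sigma\big)\Big(\frac{x-a}{\sqrt T}\Big).
\]
For small $T$ this function is positive, and $q(s_0)=T^\eta\chi_1\sigma+O(T^\delta)$ in $\cX$. By Proposition \ref{p:prof}, the triples $(u_0^\sigma,T,a)$ are $K$-prepared with $K$ independent of $T$. Also $|v^\sigma(s_0)-\sigma|\le2$ for small $T$. Lemma \ref{l:top} with $G=4$ concludes the proof.\qed

\subsection{Proof of Theorem \ref{thm2}}
Let $\hat u$ be a solution given by Lemma \ref{l:top}, with parameters $\hat T$ and $\hat a$. By \eqref{trapped} and parabolic regularity, $\nabla\hat u$ stays bounded on compact subsets of $\Omega\setminus\{\hat a\}$. Let $t_0=\hat T-\tau$ with $\tau$ small. If $u(0)$ is close enough to $\hat u(0)$ in $C(\bar\Omega)$, then $u$ exists up to $t_0$ and $\|u(t_0)-\hat u(t_0)\|_{C^1}\le1$. We take $u(t_0)$ as the new initial datum.

By Proposition \ref{p:spec}, every $\sigma\in E$ can be written uniquely as $b\Lambda W+h\cdot\nabla W$, with $b\in\R$ and $h\in\R^N$. Put
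\[
T^\sigma=\tau(1+\tau^\eta b),\qquad a^\sigma=\hat a+\tau^{1/2+\eta}h .
\]
Passing from $(\tau,\hat a)$ to $(T^\sigma,a^\sigma)$ replaces $w(y)$ by $(1+\tau^\eta b)^\lambda w(\tau^\eta h+\sqrt{1+\tau^\eta b}\;y)$. By Proposition \ref{p:prof}, this operation sends $W$ to $W+\tau^\eta\sigma+O(\tau^{2\eta}|\sigma|^2)$ in $\cX$. The remainder $\hat q$ contributes $O(\tau^\eta)$. The difference $u(t_0)-\hat u(t_0)$ and the shift of the cutoff contribute $O(\tau^\delta)$. Hence, for $|\sigma|\le G$ and $\tau\le\tau_0(G)$,
\[
\|q^\sigma(s_0)-\tau^\eta\sigma\|\le C\tau^\eta,
\]
with $C$ independent of $G$. The triples $(u(t_0),T^\sigma,a^\sigma)$ are therefore $K(G)$-prepared. We fix $G$ large and then $\tau$ small, and apply Lemma \ref{l:top}. The new blowup time and point differ from $\hat T$ and $\hat a$ by $O(\tau^{1/2})$, and $\tau$ can be taken arbitrarily small.\qed

\section{A finite dimensional reduction}\label{s:red}

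We prove Proposition \ref{p:red}. Let $C_1>K$ be a constant to be chosen. We work on the maximal initial subinterval of $[s_0,s_1]$ on which
\begin{equation}\label{boot}
\|q\|\le C_1e^{-\eta s},\qquad u\le T^{-\beta/P}\ \text{ on }\Omega\setminus B(a,d).
\end{equation}
Both inequalities are strict at $s_0$ when $T$ is small. Below, $C$ may depend on $K$ but not on $C_1$, and $T$ is small in terms of $C_1$. In particular $\|q\|$ is small.

\emph{Step 1: the nonlocal term.} For $h\ge-1$ we have $|(1+h)^r-1-rh|\le C(h^2+|h|^{\max(r,2)})$. We apply this to $h=q/W$, which satisfies $|h|\le C\|q\|\jy^{2\delta}$. By \eqref{match} and \eqref{delta},
\begin{equation}\label{mass}
\int\tilde w^r=\big(1+r\ell(q)+O(\|q\|^2)\big)\int W^r .
\end{equation}
Since $w\ge\tilde w$, \eqref{Theta} gives $\Theta\le2$.

\emph{Step 2: the outer region.} In $B(a,d)$ we have $w\le C\jy^{2\delta-2\lambda}$. As $\delta P<\beta$, it follows that
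\[
u\le C(T-t)^{-\lambda},\qquad \theta u^P=\Theta e^sw^P\le Ce^s\jy^{-2}\le C|x-a|^{-2}.
\]
Outside $B(a,d)$, the same two bounds follow from \eqref{boot} and $\theta\le2\theta_\infty T^\beta$. Lemma \ref{l:barrier} now gives $u\le C(T-t+|x-a|^2)^{-\lambda}$. This improves the second inequality in \eqref{boot}. Together with the bound on $\nabla u_0$ and interior gradient estimates, it also gives $|F|\le C$.

\emph{Step 3: the error term.} By Step 2 and \eqref{match}, $\int_{\Omega_s}w^r-\int\tilde w^r=O(e^{-\beta s/\gamma})$. With \eqref{mass}, this yields
\[
\Theta=1-\gamma r\,\ell(q)+O(\|q\|^2+e^{-\delta s}).
\]
Let $\bar p=\min(p,2)$. Then $|\tilde w^p-W^p-pW^Pq|\le C\|q\|^{\bar p}\jy^{-p(2\lambda-2\delta)}$. The term containing $F$ has norm at most $Ce^{-(1+\delta)s}$. Therefore
\[
\|R\|\le C(\|q\|^{\bar p}+e^{-\delta s})\le\varepsilon e^{-\eta s},
\]
where $\varepsilon\to0$ as $T\to0$ with $C_1$ fixed.

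\emph{Step 4: conclusion.} Duhamel's formula and Lemma \ref{l:semi} give $\|(1-\Pi)q\|\le C(1+\varepsilon)e^{-\eta s}$. Since $|v|\le1$, we get $\|q\|\le\frac12C_1e^{-\eta s}$ if $C_1$ is large and $T$ is small. So \eqref{boot} holds on all of $[s_0,s_1]$, and \eqref{trapped} follows. Finally, $v'=(\cH+\eta)v+e^{\eta s}\Pi R$, and hence $(v',v)\ge\frac\eta2-C\varepsilon>0$ when $|v|=1$.\qed

\section{Construction and shape of the profile}\label{s:prof}

Let $\xi=|y|$. A prime denotes $d/d\xi$ and a dot denotes $\xi\,d/d\xi$. In this section $\beta\ge0$ is a free parameter and $\lambda=(1+\beta)/P$. Where a radial solution $W$ of \eqref{profile} is positive, we put
\[
V=W^P,\quad z=-\frac{\dot W}W,\quad H=\frac z{\xi^2},\quad g=\frac{\Lambda W}W=\lambda-\frac z2,\quad \omega=2Pgz-\dot z .
\]
Equation \eqref{profile} reads
\begin{equation}\label{z1}
\dot z=z(z+2-N)+\xi^2(V-g).
\end{equation}
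We differentiate, use $\dot V=-PzV$, and eliminate $V$ by \eqref{z1}. This gives
\begin{equation}\label{z2}
\ddot z=\Big(4-N+(2-P)z+\frac{\xi^2}2\Big)\dot z+zS,\qquad S=(2-Pz)(N-2-z)-P\xi^2g .
\end{equation}
Substituting $\dot z=2Pgz-\omega$ and $2Pg=2+2\beta-Pz$, we obtain
\begin{equation}\label{om}
\begin{gathered}
\dot\omega=\Big(\frac{\xi^2}2+4-N+2z-2Pg\Big)\omega+z\,\Xi(z),\\
\Xi(z)=(2+2\beta-Pz)(2\beta-pz)+2\beta(N-2-z).
\end{gathered}
\end{equation}
The source term in \eqref{om} depends on $z$ alone, which is what makes this identity useful.

\subsection{Proof of Proposition \ref{p:prof}}
\emph{Step 1: behavior at infinity.} Let $W$ be a profile, with $\beta\ge0$. Since $W$ is bounded,
\begin{equation}\label{int}
-W'(\xi)=\int_\xi^\infty(\lambda W-W^p)(\zeta)\,\frac{\zeta^{N-1}\rho(\zeta)}{\xi^{N-1}\rho(\xi)}\,d\zeta .
\end{equation}
The weight has mass $2/\xi+O(\xi^{-3})$, and its first moment about $\xi$ is $O(\xi^{-2})$. Thus $-\xi W'\to2(\lambda W-W^p)(\infty)$, and this limit must vanish. If $W(\infty)=\lambda^{1/P}$, then \eqref{int} gives $W'>0$. So $W(\infty)=0$.

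Bounding $W(\zeta)$ by $W(\xi)$ in \eqref{int} gives $z\le2\lambda+O(\xi^{-2})$. Hence $W(\zeta)\ge W(\xi)(1-C(\zeta-\xi)/\xi)$ for $\zeta\ge\xi$, and \eqref{int} then gives $z\ge2(\lambda-V)-O(\xi^{-2})$. Thus $z\to2\lambda$.

If $\beta>0$, it follows that $V=O(\xi^{-2})$, and so $z=2\lambda+O(\xi^{-2})$ and $W\sim c_W\xi^{-2\lambda}$. The bounds on the derivatives follow from this and from $\Delta W=(g-V)W$. We also see from \eqref{z1} that $\dot z$ is bounded.

\emph{Step 2: shooting.} Let $\beta>0$ and $\kappa=\lambda^{1/P}$. For $\alpha>\kappa$, let $W_\alpha$ be the radial solution with $W_\alpha(0)=\alpha$, where $W^p$ is extended as an odd function. We have $W_\alpha''(0)<0$. Let $\mathcal S_-$ be the set of $\alpha$ for which $W_\alpha$ vanishes before $W_\alpha'$ does on $(0,\infty)$, and let $\mathcal S_+$ be the set for which $W_\alpha'$ vanishes first. By uniqueness for the ODE, these first zeros are simple. So the two sets are open and disjoint. If both are nonempty, some $\alpha>\kappa$ belongs to neither, and $W_\alpha$ is a profile.

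As $\alpha\downarrow\kappa$, the function $-W_\alpha'/((\alpha-\kappa)\xi)$ converges locally uniformly to a solution of
\[
(\xi^{N+1}\rho\,\phi')'=-\beta\,\xi^{N+1}\rho\,\phi,\qquad\phi(0)>0 .
\]
If $\phi$ stayed positive, we would have $\xi^{N+1}\rho\,\phi'\le-c<0$ for $\xi\ge1$, which is absurd. So $\phi$ changes sign, and $\mathcal S_+\neq\emptyset$.

As $\alpha\to\infty$, the function $\alpha^{-1}W_\alpha(\alpha^{-P/2}\xi)$ converges to the radial solution of $\Delta U+U^p=0$ with $U(0)=1$. If $p<p_S$, it is classical that $U$ decreases until it changes sign. Hence all large $\alpha$ belong to $\mathcal S_-$, uniformly for bounded $\lambda$.

\emph{Step 3: small $\beta$.} Let $p>1$ be arbitrary. It suffices to find a point of $\mathcal S_-$ when $\beta=0$, because this condition is open in $\beta$. For $\beta=0$ we have $\omega=z(2-Pz)-\dot z=O(\xi^4)$ at the origin, and $\Xi=-pz(2-Pz)$. By \eqref{om}, $\omega<0$, and so $\dot z>0$, as long as $z\le2/P$. If $z$ stayed below $2/P$, then \eqref{om} would give $\omega\to-\infty$ and $\dot z\to\infty$. So $z$ crosses $2/P$ at some $\xi_1$, and $\xi_1^2>2N$ if $\alpha$ is close to $\kappa$.

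Beyond $\xi_1$ we have $S=(Pz-2)(z+2-N+\xi^2/2)>0$, so $\dot z$ stays positive by \eqref{z2}. Then $z$ cannot tend to $2\lambda=2/P$. By Step 1, $W_\alpha$ vanishes somewhere, and $\alpha\in\mathcal S_-$.\qed

\subsection{Monotonicity properties}

\begin{lemma}\label{l:shape}
Let $\beta>0$, $N\le3$ and $(N-2)p\le N$, and let $W$ be a profile. Then $g>0$, the quotient $g/V$ is strictly increasing, and the functions $g$, $H$ and $\cE=\xi^2H^2+\frac2{p+1}V$ are nonincreasing.
\end{lemma}

\begin{proof}
The assumptions give $2\lambda>N-2$. By \eqref{z1}, $\dot z>0$ wherever $z\ge2\lambda$. Since $z\to2\lambda$, we must have $z<2\lambda$ everywhere, that is, $g>0$.

\emph{The quotient $g/V$.} We have $(g/V)^{\textstyle\cdot}=\omega/(2V)$, and $\omega\sim2\beta z>0$ near $0$. The quadratic polynomial $\Xi$ satisfies
\[
\Xi(0)=2\beta(2\beta+N)>0,\qquad\Xi(2\lambda)=2\beta(N-2-2\lambda)<0 .
\]
So it has exactly one zero $z_*$ in $(0,2\lambda)$. Suppose that $(\xi_1,\xi_2)$ is a component of $\{\omega<0\}$. Then $\xi_1>0$, and \eqref{om} at $\xi_1$ gives $z(\xi_1)\ge z_*$. On the component $\dot z>0$, and so $\Xi(z)<0$. By \eqref{om}, $\xi_2=\infty$ and $\omega\to-\infty$. This is impossible, since $\dot z$ is bounded. Hence $\omega\ge0$. Moreover $\omega$ cannot vanish on an interval, for there we would have both $z=z_*$ and $\dot z>0$.

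\emph{The function $g$.} Suppose that $(\xi_1,\xi_2)$ is a component of $\{\dot z<0\}$. Then $\xi_1>0$, and $\xi_2<\infty$ because $z<z(\infty)$. By \eqref{z2}, $S(\xi_1)\le0\le S(\xi_2)$. Where $\dot z=0$, \eqref{z1} gives $S=-2(z+2-N)-P\xi^2V$. Therefore $N=3$, so that $P\le2$, and $z(\xi_2)<1$.

Now \eqref{z1} gives $g<V$ at $\xi_2$, and hence on $(\xi_1,\xi_2)$. Using \eqref{z1} again, we get $0<-\dot z<z(1-z)$ on this interval, and in particular $z<1$. Since $P(1-z)\le2-Pz$, we obtain
\[
\big((2-Pz)(1-z)\big)^{\textstyle\cdot}=-\dot z\,\big(P(1-z)+2-Pz\big)\le2(2-Pz)(1-z).
\]
Also $(\xi^2g)^{\textstyle\cdot}>2\xi^2g$. Thus $\dot S<2S$, which forces $S(\xi_2)<0$. This contradiction shows that $\dot z\ge0$.

\emph{The function $H$.} With $\varpi=\xi^{N+1}\rho W^2$, differentiating \eqref{z1} gives $(\varpi H')'=\varpi H(1+2H-PV)$. A component of $\{H'>0\}$ would be bounded, since $0<H\to0$. On it, $1+2H-PV$ would be increasing, so $\varpi H'$ could not increase and then decrease. But $\varpi H'$ would be positive inside and vanish at both ends. Hence $H'\le0$.

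\emph{The function $\cE$.} From \eqref{profile} we compute $\cE'=2(W'/W)D$, where $D=g+(N-1)H-\cE$. Hence $(W^2D)'=W^2(g+(N-1)H)'\le0$. Since $W^2D\to0$ at infinity, $D\ge0$, and so $\cE'\le0$.
\end{proof}

\section{The spectrum of the linearized operator}\label{s:spec}

We prove Proposition \ref{p:spec}. Let $(\cdot,\cdot)_\rho$ be the scalar product of $L^2_\rho$. Let $\mu_0>\mu_1>\cdots$ be the eigenvalues of $\cL$ on radial functions (even functions if $N=1$), with eigenfunctions $\psi_0>0,\psi_1,\dots$. The function $\psi_1$ changes sign exactly once, and we take it positive near $0$. Testing the third identity in \eqref{ids} with $\psi_0$ shows that $\mu_0>1$.

\subsection{The local operator}
For a smooth radial function $\phi$ in the domain of $\cL$,
\[
\xi^{N-1}\rho\,\psi_0^2\,(\phi/\psi_0)'=-\int_0^\xi\zeta^{N-1}\rho\,\psi_0\,(\mu_0-\cL)\phi\,d\zeta ,
\]
and the integral over $(0,\infty)$ vanishes. So $\phi/\psi_0$ is nondecreasing whenever $(\mu_0-\cL)\phi$ is the product of a positive function and a nondecreasing one. By \eqref{profile} and \eqref{ids},
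\begin{align}
f:=(\mu_0-\cL)\Lambda W&=W^p\big((\mu_0-1)\,g/V-\beta\big),\label{f}\\
(\mu_0-\cL)(-\Gamma W)&=W\big(\mu_0\beta/P-(\mu_0-1)g\big),\notag\\
(\mu_0-\cL)W^{\frac{p+1}2}&=W^{\frac{p+1}2}\Big(\mu_0-\frac{\lambda P}2-\frac{p^2-1}4\,\cE\Big).\notag
\end{align}
Lemma \ref{l:shape} therefore shows that
\begin{equation}\label{ratios}
\Lambda W/\psi_0,\qquad-\Gamma W/\psi_0,\qquad W^{\frac{p+1}2}/\psi_0\qquad\text{are nondecreasing.}
\end{equation}
The first two quotients are not constant.

\begin{lemma}\label{l:local}
The only nonnegative eigenvalues of $\cL$ in $L^2_\rho$ are $\mu_0$ and $\frac12$. Their eigenspaces are spanned by $\psi_0$ and by $\partial_1W,\dots,\partial_NW$, respectively.
\end{lemma}

\begin{proof}
Since $\psi_1$ is orthogonal to $\psi_0$ and changes sign once, \eqref{ratios} gives $(\Lambda W,\psi_1)_\rho<0<(\Gamma W,\psi_1)_\rho$. By \eqref{ids}, $\mu_1(\Gamma W,\psi_1)_\rho=(\Lambda W,\psi_1)_\rho$. Hence $\mu_1<0$.

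On spherical harmonics of degree $j$, the operator acts as $\cL^{(j)}=\cL-j(j+N-2)\xi^{-2}$. For $j=1$, the positive function $-W'$ is the principal eigenfunction, with eigenvalue $\frac12$. By the min-max principle, the next eigenvalue is at most $\mu_1$.

For $j=2$ and $N\ge2$, we use $\cL(\xi W')=2\Delta W$ to find
\[
\cL^{(2)}(-\xi W')=-2(W''-W'/\xi)=-2W(\xi^2H^2-\xi H')<0 .
\]
Testing with the principal eigenfunction of $\cL^{(2)}$ shows that $\cL^{(2)}<0$. Finally, $\cL^{(j)}\le\cL^{(2)}$ for $j\ge2$.
\end{proof}

\subsection{A nonnegative kernel}
The function $f$ in \eqref{f} is radial, belongs to $\cX$, and is orthogonal to $\psi_0$. By Lemmas \ref{l:semi} and \ref{l:local}, $e^{s\cL}f$ decays exponentially in $\cX$. Define
\[
k(s)=\ell(e^{s\cL}f).
\]
Since $f=\cL(\mu_0\Gamma W-\Lambda W)$, we have $\int_0^\infty e^{s\cL}f\,ds=\Lambda W-\mu_0\Gamma W$. By \eqref{ells},
\begin{equation}\label{kmass}
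\int_0^\infty k(s)\,ds=\ell(\Lambda W)-\mu_0\Big(\frac1P-\frac N{2r}\Big)<\ell(\Lambda W).
\end{equation}

\begin{lemma}\label{l:kernel}
Under the assumptions of Theorem \ref{thm2}, $k\ge0$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{crit}
(2r-p-3)\,H(0)\le1 .
\end{equation}
This is obvious if $r\le(p+3)/2$. For small $\gamma$, we use $NH(0)=W(0)^P-\lambda$. By Step 2 of the proof of Proposition \ref{p:prof}, $W(0)$ stays bounded as $\beta\to0$. Any limit of profiles is then a bounded solution of \eqref{profile} with $\lambda=1/P$ and $W(0)\ge P^{-1/P}$. By \cite{GK}, for $p\le p_S$ the only nonzero bounded nonnegative solution is the constant $P^{-1/P}$. Thus $H(0)\to0$, uniformly over all profiles, and \eqref{crit} holds.

Since $0<H\le H(0)$, \eqref{crit} shows that $W^{r-(p+3)/2}/\rho$ is nondecreasing. By \eqref{ratios}, so is
\[
n=\frac{W^{r-1}}{\rho\,\psi_0}.
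\]
Now let $\varpi=\xi^{N-1}\rho\,\psi_0^2$ and
\[
J(\xi,s)=\int_\xi^\infty\zeta^{N-1}\rho\,\psi_0\,e^{s\cL}f\,d\zeta .
\]
We have $J(0,s)=0$ by orthogonality, and $J\to0$ as $\xi\to\infty$, uniformly in $s$. By \eqref{f}, $f$ is first negative and then positive, so $J(\cdot,0)\ge0$. The function $h=e^{s\cL}f/\psi_0=-J'/\varpi$ satisfies $\partial_sh=\varpi^{-1}(\varpi h')'+\mu_0h$. Hence
\[
\partial_sJ=\varpi\,(J'/\varpi)'+\mu_0J .
\]
The maximum principle gives $J\ge0$. By Fubini's theorem, $k(s)$ is a positive multiple of
\[
\int_0^\infty n\,\varpi h\,d\xi=\int_0^\infty J(\xi,s)\,dn(\xi)\ge0 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:spec}}
The operator $\cH$ commutes with averaging over spheres. On functions with zero spherical averages it coincides with the self-adjoint operator $\cL$. By Lemma \ref{l:local}, the corresponding part of $E$ is spanned by the $\partial_jW$.

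Suppose that the radial part of $E$ is larger than the span of $\Lambda W$. Passing to the quotient, we find a radial $\phi\notin\mathbb C\Lambda W$ and $\mu$ with $\operatorname{Re}\mu\ge0$ such that $(\cH-\mu)\phi\in\mathbb C\Lambda W$. Subtracting a multiple of $\Lambda W$, we may assume that $\ell(\phi)=0$. Then $(\cL-\mu)\phi=b\Lambda W$ for some $b\in\mathbb C$.

Write $\phi=c\Lambda W+\phi_\perp$ with $(\phi_\perp,\psi_0)_\rho=0$. Testing with $\psi_0$ gives $b=(\mu_0-\mu)c$. Therefore $(\cL-\mu)\phi_\perp=cf$. Since $\mu_1<0$,
\[
\phi_\perp=-c\int_0^\infty e^{-\mu s}e^{s\cL}f\,ds .
\]
The condition $\ell(\phi)=0$ becomes
\[
c\,\Big(\ell(\Lambda W)-\int_0^\infty e^{-\mu s}k(s)\,ds\Big)=0 .
\]
By Lemma \ref{l:kernel} and \eqref{kmass}, the integral has modulus less than $\ell(\Lambda W)$. So $c=0$ and $\phi=0$, a contradiction.\qed

\section{Arbitrary blowup solutions}\label{s:all}

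Let $u$ blow up at time $T$, and put
\[
M(t)=\theta(t)\|u(t)\|_\infty^P,\qquad I(t)=\int_\Omega u^r\,dx .
\]
Denote by $e^{t\Delta}$ the Neumann heat semigroup. For $t_0<t$, the maximum principle gives
\begin{equation}\label{comp}
e^{-(t-t_0)}\,e^{(t-t_0)\Delta}u(t_0)\le u(t)\le\exp\Big(\int_{t_0}^tM\Big)\,e^{(t-t_0)\Delta}u(t_0).
\end{equation}
In particular $\int_0^TM=\infty$.

\subsection{The lower bound}

\begin{lemma}\label{l:unit}
Suppose that $0<t-t_0\le1$ and $\int_{t_0}^tM=1$. Then:
\begin{itemize}
\item[(a)] $u(t)\ge c\|u(t)\|_\infty$ on $\Omega\cap B(x_0,\sqrt{t-t_0})$ for some $x_0\in\Omega$;
\item[(b)] $\|u(t_0)\|_\infty\ge c(t-t_0)^{-\lambda}$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{comp} and Lemma \ref{l:heat}, (a) holds with $t$ replaced by any $\tau\in(t_0,t]$. Hence
\begin{equation}\label{Ilow}
I(\tau)\ge c(\tau-t_0)^{N/2}\|u(\tau)\|_\infty^r .
\end{equation}
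Since $\|u(\tau)\|_\infty\le e\|u(t_0)\|_\infty$ and $\gamma r<P$, we obtain
\[
M(\tau)\le C(\tau-t_0)^{-\gamma N/2}\|u(t_0)\|_\infty^{P-\gamma r}.
\]
As $\gamma N/2<1$, we can integrate over $(t_0,t)$. In view of \eqref{exponents}, the result is (b).
\end{proof}

Every $t_0$ close to $T$ admits such a time $t<T$. So (b) proves Theorem \ref{thm3}(i).

\begin{remark}\label{noblowup}
Estimate \eqref{Ilow} holds for all values of the parameters, and it gives $M\le CI^{1/m-\gamma}(\tau-t_0)^{-N/(2m)}$. Suppose that $m>N/2$ and $\gamma m\ge1$. Since $I\ge c$ on $[0,T)$, integration gives $t-t_0\ge c$. This contradicts $\int_0^TM=\infty$, so there is no blowup in that case.
\end{remark}

\subsection{Proof of Theorem \ref{thm3}(ii)}
If $r=2$, then \eqref{super} gives $p<1+4/N$. So $p<p_S$ in both cases.

\emph{Step 1: rescaling.} Suppose that \eqref{typeI} fails. Let $\tau_j\uparrow T$, let $t_j$ maximize $(\tau_j-t)M(t)$ on $[0,\tau_j]$, and put $M_j=M(t_j)$. Then $t_j\to T$, and
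\begin{equation}\label{doubling}
M_j,\ M_jt_j,\ M_j(\tau_j-t_j)\to\infty,\qquad M\le2M_j\ \text{ on }[0,\tfrac12(t_j+\tau_j)].
\end{equation}
We will reach a contradiction once we know that
\begin{equation}\label{slow}
\theta(t_j+s/M_j)/\theta(t_j)\to1\quad\text{locally uniformly in }s\in\R .
\end{equation}
Indeed, let $x_j$ be a maximum point of $u(t_j)$, and consider the functions
\[
u(x_j+y/\sqrt{M_j},\,t_j+s/M_j)\,/\,u(x_j,t_j).
\]
By parabolic estimates, a subsequence converges to a positive bounded solution of $\partial_sU=\Delta U+U^p$, defined for all $s\in\R$. The spatial domain is either $\R^N$ or a half-space with the Neumann condition, and in the second case we reflect. For $p<p_S$, this equation has no positive classical solution on $\R^N\times\R$ \cite[Theorem 1]{Q}.

\emph{Step 2: small $\gamma$.} If no $\gamma_0$ exists, we can take $\gamma_j\to0$ and, for each $j$, a solution violating \eqref{typeI}. We choose $t_j$ for the $j$th solution so that \eqref{doubling} holds. Given $S>0$, apply \eqref{comp} with $t_0=t_j-(S+1)/M_j$, and Lemma \ref{l:heat} with $\tau_0=1/M_j$ and $L=2S+1$. For $|s|\le S$ and large $j$, the ratio $I(t_j+s/M_j)/I(t_j)$ then lies between two positive constants independent of $j$. Raising it to the power $-\gamma_j$ gives \eqref{slow}.

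\emph{Step 3: $r=2$.} After a shift in time, $u$ is smooth up to $t=0$. Put
\[
Z=\frac{I'}{2I},\qquad Y=\frac\theta I\int u^{p+1},\qquad \mathsf e=\frac{2Y}{p+1}-\frac1I\int\big(|\nabla u|^2+u^2\big).
\]
The equation gives $Z\le Y$ and $Z-\mathsf e=\frac P{p+1}Y\ge0$. It also gives
\[
(I\mathsf e)'=2\int(\partial_tu)^2+\frac{2}{p+1}\frac{\theta'}\theta IY .
\]
Here $\theta'/\theta=-2\gamma Z$, and $\int(\partial_tu)^2\ge Z^2I$ by the Cauchy--Schwarz inequality. With $b=1-\gamma m>0$, we obtain
\begin{equation}\label{conc}
\mathsf e'\ge2bZ(Z-\mathsf e).
\end{equation}
Thus $(I^b\mathsf e)'\ge2bI^bZ^2\ge0$. Since $I\ge c$, it follows that $\mathsf e\ge-C$.

If $Z\ge0$, then $Z-\mathsf e\ge\frac P{p+1}Z$. If $Z<0$, then $-C\le\mathsf e\le Z<0$. In both cases \eqref{conc} gives
\[
\mathsf e'\ge cZ^2-C\ge c\,\mathsf e_+^2-C .
\]
Since $\mathsf e$ is finite on $[0,T)$, we get $\mathsf e\le C/(T-t)$, and then $\int_0^tZ^2\le C/(T-t)$. Hence
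\[
|\ln\theta(t)-\ln\theta(t')|\le C\Big(\frac{t-t'}{T-t}\Big)^{1/2}\qquad\text{for }t'<t<T .
\]
Together with \eqref{doubling}, this proves \eqref{slow}.\qed

\section{Radially decreasing solutions}\label{s:rad}

We prove Theorem \ref{thm4}. By Theorem \ref{thm3}, it suffices to treat cases (b) and (d). Write $\xi=|x|$ and $U(t)=u(0,t)$. Let $B$ be the ball of $\R^{N+2}$ with the same radius as $\Omega$, and let $\Delta_{N+2}$ be its radial Laplacian.

The function $-u_\xi/\xi$ is nonnegative and nontrivial, and it solves a linear parabolic equation in $B$ with the Dirichlet condition. After a small shift in time, we may therefore assume that $u$ is smooth up to $t=0$ and that $-u_\xi/\xi\ge c\operatorname{dist}(\cdot,\partial B)$ at $t=0$. For a large constant $K$, put
\[
A(t)=K+\int_0^tU^P,\qquad H=-\frac{u_\xi}{\xi u}.
\]

\subsection{A gradient estimate that does not involve the nonlocal term}

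\begin{lemma}\label{grad}
On $\Omega\times[0,T)$,
\begin{equation}\label{upper}
u^{-P}\ge\frac1{A'}+\frac{c\,\xi^2}A,\qquad H(0,t)\ge\frac{cA'}A,\qquad \frac1\theta\le C\big((A')^{m-N/2}A^{N/2}\big)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=u^{-P}$ and $b=p/P$. Then
\[
\partial_t\Phi=\Delta\Phi-b\frac{|\nabla\Phi|^2}\Phi+P\Phi-P\theta(t).
\]
Differentiation in space removes $\theta$. The function $Q=\Phi_\xi/\xi\ge0$ satisfies
\[
\partial_tQ=\Delta_{N+2}Q-2b\frac{\xi Q}\Phi Q_\xi-2b\frac{Q^2}\Phi+b\frac{\xi^2Q^3}{\Phi^2}+PQ\ \ge\ \Delta_{N+2}Q-2b\frac{\xi Q}\Phi Q_\xi-2bA'Q^2 ,
\]
because $1/\Phi\le A'$. Let $\varphi$ be the first Dirichlet eigenfunction of $B$, with eigenvalue $\mu$ and $\varphi(0)=1$. Set $\underline Q=e^{-\mu t}\varphi/(2bA)$. Since $\varphi'\le0$ and $2bA\underline Q\le1$,
\[
\partial_t\underline Q\le\Delta_{N+2}\underline Q-2b\frac{\xi Q}\Phi\underline Q_\xi-2bA'\underline Q^2 .
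\]
For large $K$ we have $Q\ge\underline Q$ at $t=0$, and hence for all $t<T$.

Integration in $\xi$ gives the first inequality in \eqref{upper}, and $H=Q/(P\Phi)$ gives the second. The third follows by integrating the first, since $m>N/2$.
\end{proof}

\subsection{The growth of $A$}

\begin{lemma}\label{l:A}
In cases (b) and (d), $A\le C(T-t)^{-\beta}$.
\end{lemma}

\begin{proof}
\emph{Case (d).} By \eqref{typeI} and \eqref{upper},
\[
A'=M/\theta\le C(T-t)^{-1}\big((A')^{m-N/2}A^{N/2}\big)^\gamma .
\]
With $\varsigma=1-\gamma(m-N/2)\in(0,1)$, this reads $\big(A^{(1-\gamma m)/\varsigma}\big)'\le C(T-t)^{-1/\varsigma}$. Integration gives the claim, because $(1-\varsigma)/(1-\gamma m)=\beta$.

\emph{Case (b).} We have $\partial_tH=\Delta_{N+2}H-2H(H+\xi H_\xi)+P\theta u^PH$, and $H=0$ on $\partial B$. So the locally Lipschitz function $\bar H(t)=\max H(\cdot,t)$ satisfies, almost everywhere,
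\[
(\ln\bar H)'\le PM-2\bar H,\qquad(\ln U)'\ge M-1-N\bar H .
\]
Choose $\nu$ with $N/2<\nu<1/P$, which is possible in case (b). Put $h=A'/A$, $J=A'A^{-1-1/\beta}$ and
\[
G=e^t\,U\,\bar H^{-\nu}A^{-(\lambda-\nu)/\beta}=e^t\,J^{1/P-\nu}\,(h/\bar H)^\nu .
\]
Then
\[
(\ln G)'\ge(1-P\nu)M+(2\nu-N)\bar H-\frac{\lambda-\nu}\beta\,h .
\]
Where $G'<0$, we therefore have $M\le Ch$ and $\bar H\le Ch$. On the other hand, \eqref{upper} and \eqref{exponents} give
\[
M/h=\theta A\ge cJ^{-\gamma(m-N/2)}.
\]
So at such times $J\ge c$, and hence $G\ge c$. It follows that $G$ is bounded below on $[0,T)$. Since $\bar H\ge ch$ by \eqref{upper}, $J$ is bounded below as well. Thus $(A^{-1/\beta})'\le-c$, and integration over $(t,T)$ gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}
For $t$ close to $T$, define $t_0<t$ by $\int_{t_0}^tM=1$. Then $t_0\to T$ as $t\to T$.

\emph{Step 1: the rate.} Suppose first that $U(t)=\max_{[0,t]}U$. By \eqref{comp}, $U\ge U(t)/e$ on $[t_0,t]$. By Lemma \ref{l:unit}(b), $t-t_0\ge cU(t)^{-1/\lambda}$. Hence $A(t)\ge cU(t)^{P-1/\lambda}=cU(t)^{\beta/\lambda}$. As $A$ is increasing, $U\le CA^{\lambda/\beta}$ holds at all times. Lemma \ref{l:A} and Theorem \ref{thm3}(i) now give $U\asymp(T-t)^{-\lambda}$.

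\emph{Step 2: the nonlocal term.} Step 1, Lemma \ref{l:A}, \eqref{upper} and \eqref{match} give $\theta\ge c(T-t)^\beta$. For any $t$ close to $T$, Lemma \ref{l:unit}(b) and Step 1 give $t-t_0\ge c(T-t_0)\ge c(T-t)$. By Lemma \ref{l:unit}(a) and radial monotonicity,
\begin{equation}\label{core}
u(x,t)\ge c(T-t)^{-\lambda}\quad\text{for }|x|\le c\sqrt{T-t}.
\end{equation}
Hence $\theta\le C(T-t)^\beta$.

\emph{Step 3: the space-time bounds.} By \eqref{upper}, $\theta u^P\le C\theta A|x|^{-2}\le C|x|^{-2}$. Lemma \ref{l:barrier} gives the upper bound on $u$.

For the lower bound, suppose that $T-t+|x|^2$ is small, and define $t_1$ by $T-t_1=2(T-t+|x|^2)$. Then $t-t_1\asymp T-t_1$ and $|x|^2\le t-t_1$. Combining \eqref{core} at time $t_1$ with \eqref{comp} and \eqref{gauss}, we get $u(x,t)\ge c(T-t_1)^{-\lambda}$. If $T-t+|x|^2$ is not small, we use $u\ge e^{-T}\min u_0$.\qed

\appendix
\section{Parabolic estimates}

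\begin{lemma}\label{l:barrier}
Let $\bar B(a,4d)\subset\Omega$ and $t_1<T$. Suppose that a solution of \eqref{eq} satisfies, on $\Omega\times[0,t_1]$,
\[
\theta u^P\le K|x-a|^{-2},\qquad u\le K(T-t)^{-\lambda},\qquad u_0\le K(T+|x-a|^2)^{-\lambda}.
\]
Then $u\le C(T-t+|x-a|^2)^{-\lambda}$ on $\Omega\times[0,t_1]$, where $C$ depends only on $K$, $\lambda$, $d$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $\zeta$ be smooth and positive on $\bar\Omega\setminus\{a\}$, equal to $|x-a|$ on $B(a,d)$ and constant outside $B(a,2d)$. Then $\zeta\asymp|x-a|$. On $D=\{\zeta^2>2b(T-t)\}$, put
\[
\bar u=K_1\zeta^{-2\lambda}\big(1-b(T-t)\zeta^{-2}\big)\ge\tfrac12K_1\zeta^{-2\lambda}.
\]
This function satisfies the Neumann condition. In $D$,
\[
(\partial_t-\Delta-\theta u^P)\bar u\ge K_1\zeta^{-2\lambda-2}(b-C),
\]
with $C$ independent of $b$ and $K_1$. Take $b=C$. Then take $K_1$ so large that $u\le\bar u$ at $t=0$ and on $\{\zeta^2=2b(T-t)\}$. The maximum principle gives $u\le\bar u$ in $D$. Outside $D$, the bound $u\le K(T-t)^{-\lambda}$ suffices.
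\end{proof}

For $0<\tau\le1$, the Neumann heat kernel of $\Omega$ satisfies the Gaussian bounds (see \cite{GS})
\begin{equation}\label{gauss}
c\,\tau^{-N/2}e^{-C|x-x'|^2/\tau}\le\mathcal K(x,x',\tau)\le C\,\tau^{-N/2}e^{-c|x-x'|^2/\tau}.
\end{equation}

\begin{lemma}\label{l:heat}
Let $0<\tau_0\le\tau\le L\tau_0\le1$, and let $f\ge0$ be continuous on $\bar\Omega$. Let $\{x_i\}$ be a maximal $\sqrt{\tau_0}$-separated subset of $\Omega$. Put $B_i=\Omega\cap B(x_i,\sqrt{\tau_0})$ and $f_i=\tau_0^{-N/2}\int_{B_i}f$. Then, with constants depending only on $\Omega$, $r$ and $L$,
\[
e^{\tau\Delta}f\ge cf_i\ \text{ on }B_i,\qquad\|e^{\tau\Delta}f\|_\infty\le C\max_if_i,\qquad\int_\Omega(e^{\tau\Delta}f)^r\asymp\tau_0^{N/2}\sum_if_i^r .
\]
\end{lemma}

\begin{proof}
The sets $B_i$ cover $\Omega$ with bounded overlap, and $|B_i|\asymp\tau_0^{N/2}$. By \eqref{gauss},
\[
cf_i\le e^{\tau\Delta}f\le C\sum_je^{-c|x_i-x_j|^2/\tau_0}f_j\quad\text{on }B_i .
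\]
The weights, and their $r$th powers, have uniformly bounded row and column sums. The claims follow, by Jensen's inequality if $r\ge1$ and by the subadditivity of $t\mapsto t^r$ if $r<1$.
\end{proof}

\end{document}
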